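# An Elementary Proof of Ilic's Theorem on the Double-Point Divisor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X^n\subset\mathbf P^N$ be a smooth, nondegenerate projective variety of degree $d$, with $N-n\ge2$. A general linear projection maps $X$ birationally onto a hypersurface in $\mathbf P^{n+1}$. It fails to be an isomorphism along the *double-point divisor*, whose class is
$$\mathcal C_X=(d-n-2)H-K_X .$$
Mumford showed that $|\mathcal C_X|$ has no base points [BM], and Ilic determined when it is ample [Il]. The exceptions come from the following varieties.

**Definition 3.1.** $X$ is a *Roth variety* if $L\subset X\subset S$, where $S=S_{0,0,a_1,\dots,a_{n-1}}$ is a rational normal scroll with every $a_i\ge1$ and $\sum a_i=N-n$, and $L$ is the singular line of $S$.

The purpose of this note is to give a short proof of Ilic's classification.

**Theorem 4.2** (Ilic). *For $X$ as above, these conditions are equivalent:*

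1. *$|\mathcal C_X|$ is ample;*
2. *$|\mathcal C_X|$ separates points;*
3. *no Roth variety projects isomorphically onto $X$.*

*For linearly normal $X$ they are also equivalent to:*

(3′) *$X$ is not itself a Roth variety.*

As in [Il], the main task is to understand when the cones over $X$ from two different points of $X$ are the same variety $S$. We do this in three steps.

- Projection from a point of the vertex of $S$ shows that $\deg S$ divides $d-1$ if the point is on $X$, and divides $d$ if it is not. So the whole vertex lies on $X$.
- A general point of $X$ lies in the tangent spaces at all points of some hypersurface in the vertex. Two such hypersurfaces must be disjoint, so the vertex is a line.
- The tangent spaces along this line contain a moving family of linearly equivalent divisors on $X$. Any two general ones give the rulings of a rational normal scroll, and this scroll is $S$.

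Apart from the double-point formula, the tools are the degree of a projection, the theorem on fibre dimension, Bézout's theorem, and the descriptions of vector bundles on $\mathbf P^1$ and line bundles on $\mathbf P^1\times X$.

### Historical background

The surfaces in question go back to Roth [Ro] and Sommese [So]. Ilic's proof reduces to the surface case by induction on hyperplane sections. It uses Zak's theorem on tangencies, Bertini's theorem, a connectedness theorem, and the classification of varieties of minimal degree. To preserve linear normality in the induction, it also needs Kodaira vanishing, the projective normality of Castelnuovo curves, and the class of a Roth variety on the resolved scroll. None of these is used here, and there is no induction.

Noma [N1], [N2] later studied the points from which a variety projects nonbirationally, a setting in which Roth varieties appear again. Cho and Park [CP] proved that $\mathcal C_X$ is very ample whenever it is ample. They take the separation of points from Ilic's theorem.

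Several ingredients below come from earlier work. Section 2 reproves the observations of Mumford and Ilic that reduce the problem to cones. The degree formula of Lemma 2.1 is classical, and it also appears in Noma's description of divisors on cones (see [N2] and [CP, §2.3]). The conclusions of Lemmas 4.4 and 4.5 are essentially those of [Il, 2.9, 4.7, 4.13], and the last of these also rests on the fact that two hypersurfaces in $\mathbf P^m$ meet when $m\ge 2$. That the fibres of a dimension-dropping projection meet its centre is used, in greater generality, in [BHSS]. The construction of a scroll from a pencil of divisors is classical [EH]. The shortening comes from the divisibility argument, from applying Bézout's theorem without slicing, and from finding the pencil directly on $X$.

### Conventions and terminology

1. We work over $\mathbf C$; see Remark 5.2 for other fields. Varieties are irreducible.
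2. Throughout, $X^n\subset\mathbf P^N$ is smooth, projective and nondegenerate, of degree $d$ and codimension at least $2$. Its hyperplane class is $H$.
3. Angle brackets denote linear span, and $\tilde T_xX$ is the embedded projective tangent space at $x$.
4. $X$ is *linearly normal* if every section of $\mathcal O_X(1)$ is the restriction of a linear form.
5. The identity counts as an isomorphic projection. Thus $X$ is always an isomorphic projection of its linearly normal embedding by $|H|$. Isomorphic projections preserve $d$, $H$ and $K_X$, and hence $\mathcal C_X$.

## 2. Cones and double-point divisors

### The cone over $X$ from a point

For $u\in\mathbf P^N$, let $S(u,X)$ be the closure of the union of the lines $\langle u,y\rangle$ with $y\in X\setminus\{u\}$. It is irreducible and contains $X$.

**Lemma 2.1.** *The cone $S(u,X)$ has dimension $n+1$ and degree at least $2$. Its degree divides $d$ if $u\notin X$, and divides $d-1$ if $u\in X$. In the second case, $S(u,X)$ is the union of $\tilde T_uX$ and the lines $\langle u,y\rangle$ with $y\in X\setminus\{u\}$.*

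*Proof.* If the dimension were $n$, then $X$ would be a union of lines through $u$. It would then lie in $\tilde T_uX$, contrary to nondegeneracy. So the dimension is $n+1<N$, and the cone is not linear because it contains $X$.

Its base is the $n$-dimensional image of $X$ under projection from $u$, and has the same degree as the cone. If $u\notin X$, the projection is a morphism defined by sections of $H$, so this degree divides $H^n=d$. If $u\in X$, the projection is a morphism on the blow-up of $X$ at $u$. It is defined by sections of $H-E$, where $E$ is the exceptional divisor, so the degree divides $(H-E)^n=d-1$. The last assertion holds because the cone over the image of $E$ is $\tilde T_uX$. ∎

### The double-point formula

We quote the following standard formula; see [BM, Technical Appendix to Section 3, Part 4] or [Laz, Lemma 10.2.8].

**Theorem 2.2.** *Let $\Lambda$ be an $(N-n-2)$-plane disjoint from $X$, and suppose that projection from $\Lambda$ maps $X$ birationally onto its image $Y\subset\mathbf P^{n+1}$. Then there is an effective divisor $\mathcal C_{X,\Lambda}\in|\mathcal C_X|$ whose support is the locus where $X\to Y$ is not an isomorphism.*

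The finite map $X\to Y$ is an isomorphism at $x$ exactly when its fibre through $x$ is one reduced point. By Lemma 2.1, this says that $\Lambda$ misses $S(x,X)$. Consequently $\mathcal C_{X,\Lambda}$ is defined as soon as $\Lambda$ misses $S(x,X)$ for one $x\in X$, and then
$$\operatorname{Supp}\mathcal C_{X,\Lambda}=\{x\in X:\ \Lambda\cap S(x,X)\neq\emptyset\}.\tag{$*$}$$

**Corollary 2.3** (Mumford, Ilic). *The system $|\mathcal C_X|$ is base point free. It separates any two points $p,q\in X$ with $S(p,X)\ne S(q,X)$.*

*Proof.* Let $p\in X$ and $r\notin S(p,X)$. Since $\dim S(p,X)=n+1$, a general $(N-n-2)$-plane $\Lambda$ through $r$ misses $S(p,X)$. So $p\notin\mathcal C_{X,\Lambda}$. If the two cones differ, neither contains the other, and we may take $r\in S(q,X)$. Then $q\in\mathcal C_{X,\Lambda}$ by $(*)$. ∎

## 3. Scrolls and Roth varieties

We recall the definition of a scroll [EH]. Let $\mathcal E=\bigoplus_{i=0}^n\mathcal O_{\mathbf P^1}(c_i)$, with $c_i\ge0$ and $\sum c_i=N-n$. Identify $H^0(\mathcal E)$ with the space of linear forms on $\mathbf P^N$. For $t\in\mathbf P^1$, the sections of $\mathcal E$ vanishing at $t$ cut out an $n$-plane $R_t$, called a *ruling*. The union of the rulings is the *rational normal scroll* $S_{c_0,\dots,c_n}$, a projective variety of dimension $n+1$ and degree $N-n$.

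Suppose that exactly $k$ of the $c_i$ vanish. Then $\bigcap_tR_t$ is a linear space of dimension $k-1$, and the scroll is the cone with this vertex over the smooth scroll given by the positive $c_i$. Since the degree is at least $2$, this vertex is the singular locus.

**Definition 3.1.** $X$ is a *Roth variety* if $L\subset X\subset S$, where $S=S_{0,0,a_1,\dots,a_{n-1}}$ is a rational normal scroll with every $a_i\ge1$ and $\sum a_i=N-n$, and $L$ is the singular line of $S$.

**Proposition 3.2.** *On a Roth variety, $\mathcal C_X$ is not ample.*

*Proof.* Choose an $(N-n-2)$-plane $\Lambda$ disjoint from $S$. Since $S$ is a cone with vertex $L$, we have $S(x,X)\subset S$ for all $x\in L$. By $(*)$, the divisor $\mathcal C_{X,\Lambda}$ is defined and is disjoint from $L$. Hence $\mathcal C_X\cdot L=0$. ∎

## 4. Proof of the classification

**Proposition 4.1.** *If $X$ is linearly normal and $S(p,X)=S(q,X)$ for two distinct points $p,q\in X$, then $X$ is a Roth variety.*

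We first deduce the main theorem from this proposition.

**Theorem 4.2.** *These conditions are equivalent:*

1. *$|\mathcal C_X|$ is ample;*
2. *$|\mathcal C_X|$ separates points;*
3. *no Roth variety projects isomorphically onto $X$.*

*For linearly normal $X$ they are also equivalent to:*

(3′) *$X$ is not itself a Roth variety.*

*Proof.* If (2) holds, the base point free system $|\mathcal C_X|$ defines an injective, hence finite, morphism. This gives (1). Proposition 3.2 and Convention 5 show that (1) implies (3).

Suppose that $|\mathcal C_X|$ fails to separate two distinct points $p,q$. Let $X'$ be the embedding of $X$ by $|H|$. Corollary 2.3, applied to $X'$, gives $S(p,X')=S(q,X')$. So $X'$ is a Roth variety by Proposition 4.1. This proves (3)⇒(2), and also (3′)⇒(2) when $X=X'$. Finally, (3)⇒(3′) is immediate. ∎

The rest of this section proves Proposition 4.1. Linear normality is needed only in the final step.

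**Notation 4.3.** Assume that $S=S(p,X)=S(q,X)$, with $p\ne q$ in $X$. Let $M$ be the *vertex* of $S$, the set of points $u$ such that $S$ is a union of lines through $u$. If $\hat S$ is the affine cone over $S$, then $M$ corresponds to the vector subspace $\{v:\hat S+\mathbf Cv\subset\hat S\}$. So $M$ is a linear space containing $p$ and $q$. Put $m=\dim M$. Since $S$ is not linear, $1\le m\le n-1$.

**Lemma 4.4.** *We have $M\subset X$. Moreover, $\tilde T_uX\subset S(u,X)=S$ for every $u\in M$.*

*Proof.* For $u\in M$ we have $S(u,X)\subset S$, and equality follows by dimension. Lemma 2.1 at $p$ shows that $\deg S\ge2$ divides $d-1$. It therefore does not divide $d$. Lemma 2.1 at $u$ now gives $u\in X$ and $\tilde T_uX\subset S$. ∎

**Lemma 4.5.** *The vertex $M$ is a line, and $X\subset\bigcup_{x\in M}\tilde T_xX$.*

*Proof.* Projection from $M$ maps $S\setminus M$ onto a variety of dimension $n-m$. So every nonempty fibre of its restriction to $X\setminus M$ has dimension at least $m$. It follows that, for each $y\in X\setminus M$, the $(m+1)$-plane $\langle M,y\rangle$ contains an irreducible hypersurface $Y\ne M$ with $Y\subset X$.

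Put $D_y=Y\cap M$, a nonempty hypersurface in $M$. The reducible hypersurface $Y\cup M$ of $\langle M,y\rangle$ is singular along $D_y$, so its tangent space at those points is all of $\langle M,y\rangle$. Since $Y\cup M\subset X$, Lemma 4.4 gives
$$\langle M,y\rangle\subset\tilde T_xX\subset S\qquad\text{for all }x\in D_y .$$
This proves the second assertion.

Suppose that $m\ge2$. Then any two hypersurfaces $D_y$ and $D_{y'}$ meet, so $\langle M,y,y'\rangle\subset S$ for all $y,y'\in X\setminus M$. The spaces $\langle M,y\rangle$ cover a dense subset of $S$. Hence $S$ contains the line joining any two of its points, and is linear. This contradicts Lemma 2.1. ∎

From now on we write $L$ for the line $M$.

**Lemma 4.6.** *There are a point $x\in L$ and a nonconstant rational function $f$ on $X$ with the following property. For every linear form $w$ vanishing on $\tilde T_xX$, the product $fw$ is a regular section of $\mathcal O_X(1)$ that vanishes on $L$.*

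*Proof.* Let $\mathcal T\subset L\times\mathbf P^N$ be the projective subbundle with fibres $\tilde T_tX$, for $t\in L$. By Lemma 4.5, some irreducible component $J$ of $\mathcal T\cap(L\times X)$ maps onto $X$. Give $J$ its reduced structure. Since $X$ is nondegenerate, $J$ contains no $\{t\}\times X$. So $J$ is a divisor on the smooth variety $L\times X$, and its fibres $F_t$ over $L$ are effective divisors covering $X$. As $J$ is a subscheme of $\mathcal T$, each $F_t$ is a subscheme of $\tilde T_tX$.

Now $\operatorname{Pic}(\mathbf P^1\times X)=\operatorname{Pic}\mathbf P^1\times\operatorname{Pic}X$. In terms of an affine coordinate $t$ on $L$, the divisor $J$ therefore has an equation
$$\sigma(t)=\sum_i t^i\sigma_i,$$
where the $\sigma_i$ are sections of a single line bundle on $X$. Thus $F_t=\operatorname{div}\sigma(t)$.

Let $\operatorname{ord}_L$ denote order of vanishing along $L$. This is the valuation given by the powers of the maximal ideal of the regular local ring $\mathcal O_{X,L}$. For all but finitely many $t$,
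$$\operatorname{ord}_L\sigma(t)=\min_i\operatorname{ord}_L\sigma_i .$$
Finitely many divisors cannot cover $X$, so there are two such values $x,x'$ with $F_x\ne F_{x'}$. Then $f=\sigma(x')/\sigma(x)$ is nonconstant and $\operatorname{ord}_Lf=0$.

If $w$ vanishes on $\tilde T_xX$, it vanishes on the subscheme $F_x$, so $fw$ is regular. Also $L\subset\tilde T_xX$, so $\operatorname{ord}_L(fw)=\operatorname{ord}_Lw\ge1$. ∎

*Proof of Proposition 4.1.* By linear normality, $V=H^0(X,\mathcal O_X(1))$ is the space of linear forms on $\mathbf P^N$. Take $x$ and $f$ from Lemma 4.6. Let $U\subset V$ consist of the forms vanishing on $\tilde T_xX$, so that $\dim U=N-n$.

Since $f$ is nonconstant, the map
$$U\to V,\qquad w\mapsto(\lambda+\mu f)w,$$
is injective for every $(\lambda:\mu)\in\mathbf P^1$. These maps give an exact sequence of vector bundles
$$0\to U\otimes\mathcal O_{\mathbf P^1}(-1)\to V\otimes\mathcal O_{\mathbf P^1}\to\mathcal E\to0 .$$
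Here $\mathcal E$ is globally generated, of rank $n+1$ and degree $N-n$, and $H^0(\mathcal E)=V$. Vector bundles on $\mathbf P^1$ split, so $\mathcal E=\bigoplus_{i=0}^n\mathcal O_{\mathbf P^1}(c_i)$ with all $c_i\ge0$. Thus the $n$-planes
$$R_{(\lambda:\mu)}=\{\lambda w+\mu (fw)=0\ \text{ for all }w\in U\}$$
are the rulings of a rational normal scroll $R=S_{c_0,\dots,c_n}$.

A point $y\in X$ at which $f$ is regular lies on $R_{(-f(y):1)}$. Hence $X\subset R$. Every ruling contains $L$, because all the forms $w$ and $fw$ vanish on $L$. In particular $R$ is a union of lines through $p$, so $S=S(p,X)\subset R$. Both varieties have dimension $n+1$, so $R=S$.

The intersection of the rulings contains $L$ and lies in the vertex of $S$, which is $L$. So it equals $L$. By Section 3, exactly two of the $c_i$ vanish and $L$ is the singular locus of $S$. Since $L\subset X\subset S$, the variety $X$ is a Roth variety. ∎

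## 5. A consequence and a remark

Ilic also states the classification in terms of secant varieties [Il, Theorem 4.3], and this form follows quickly. For a subvariety $W\subset X$, let $S(W,X)$ be the closure of the union of the lines joining points of $W$ to other points of $X$. It is irreducible.

**Corollary 5.1.** *These conditions are equivalent:*

1. *$\dim S(W,X)=n+1$ for some subvariety $W\subset X$ of positive dimension;*
2. *$S(p,X)=S(q,X)$ for two distinct points $p,q\in X$;*
3. *some Roth variety projects isomorphically onto $X$.*

*For linearly normal $X$, they hold exactly when $X$ is a Roth variety.*

*Proof.* If (1) holds, then $S(x,X)=S(W,X)$ for every $x\in W$. Choosing $\Lambda$ disjoint from this cone gives a divisor $\mathcal C_{X,\Lambda}$ disjoint from $W$. So $\mathcal C_X$ is not ample, and Theorem 4.2 gives (3). Theorem 4.2 and Corollary 2.3 show that (3) implies (2). If (2) holds, Lemma 4.4 gives (1) with $W=M$. The last assertion follows from Theorem 4.2. ∎

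**Remark 5.2.** None of the proofs above uses the characteristic. Theorem 2.2 does not depend on it either. Indeed, for the finite birational map $\pi:X\to Y$ with conductor $\mathfrak c\subset\mathcal O_X$, duality gives $\omega_X\cong\mathfrak c\otimes\pi^*\omega_Y$, and $\mathcal C_{X,\Lambda}$ is the divisor defined by $\mathfrak c$. So Theorem 4.2 and Corollary 5.1 hold over every algebraically closed field.

## References

[BHSS] M. C. Beltrametti, A. Howard, M. Schneider and A. J. Sommese, *Projections from subvarieties*, arXiv:math/9804048.

[BM] D. Bayer and D. Mumford, *What can be computed in algebraic geometry?*, in Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991), Cambridge Univ. Press, 1993, 1–48.

[CP] Y. Cho and J. Park, *Positivity of double point divisors*, arXiv:2412.02208.

[EH] D. Eisenbud and J. Harris, *On varieties of minimal degree (a centennial account)*, Proc. Sympos. Pure Math. **46**, Part 1 (1987), 3–13.

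[Il] B. Ilic, *Geometric properties of the double-point divisor*, Trans. Amer. Math. Soc. **350** (1998), 1643–1661. Statement numbers refer to arXiv:alg-geom/9503009.

[Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[N1] A. Noma, *Generic inner projections of projective varieties and an application to the positivity of double point divisors*, Trans. Amer. Math. Soc. **366** (2014), 4603–4623.

[N2] A. Noma, *Projective varieties with nonbirational linear projections and applications*, Trans. Amer. Math. Soc. **370** (2018), 2299–2320.

[Ro] L. Roth, *On the projective classification of surfaces*, Proc. London Math. Soc. (2) **42** (1937), 142–170.

[So] A. J. Sommese, *Hyperplane sections of projective surfaces I: the adjunction mapping*, Duke Math. J. **46** (1979), 377–401.
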